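\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}

\newtheorem{theor1}{Theorem}
\newtheorem{prop1}[theor1]{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Mo}{\mathbb M_0^{\mathrm{sym}}}
\newcommand{\Bb}{\bar{\boldsymbol B}}
\newcommand{\Aa}{\boldsymbol a}
\newcommand{\one}{\mathbf 1}
\newcommand{\cvf}{\rightharpoonup}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Lpot}{L^2_{\mathrm{pot}}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\Div}{\operatorname{div}}
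\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title[Optimal moment conditions for random suspensions]{Optimal moment conditions for the homogenization of random suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which inverse moments of interparticle distances guarantee homogenization for a stationary ergodic suspension of rigid particles in a Stokes fluid. In 3D the first moment suffices, and no weaker condition on the law of the distances does. We find the critical exponent in every dimension $d\ge3$ and prove homogenization at this exponent. Below it, we construct suspensions of balls that have a finite effective viscosity but whose velocity field has no limit.

\bigskip\noindent
{\sc MSC-class:} 35R60, 76M50, 35B27, 76D07.
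\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Stokes fluid loaded with many small rigid particles should behave on large scales as a homogeneous fluid of higher viscosity. Duerinckx and Gloria~\cite{DG19} proved this for stationary ergodic ensembles of uniformly separated particles. Without separation, lubrication comes into play: bringing together at unit speed two smooth particles at distance $\rho\ll1$ in $\R^d$ dissipates a power of order
\begin{equation}\label{eq:a}
a(\rho):=\begin{cases}\rho^{-\frac{5-d}2}&\text{if }d=3,4,\\ |\log\rho|&\text{if }d=5,\\ 1&\text{if }d\ge6.\end{cases}
\end{equation}
Duerinckx~\cite{D} showed that the effective viscosity is finite if $\E[a(\rho)]<\infty$, where $\rho$ is the distance from a typical particle to its nearest neighbor. His homogenization result~\cite[Theorem~3]{D} needs stronger moments, which were expected in~\cite{D,DG21} to be optimal for general ergodic ensembles. We show that they are not, and that the optimal exponent is given by
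\begin{equation}\label{eq:crit}
\E\big[a(\rho)^{\frac{d-1}2}\big]<\infty.
\end{equation}
The table lists the quantities that are required to be integrable. (For $d=6$, slightly more is needed in~\cite{D}.)
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cccc}
&d=3&d=4&d=5&d\ge6\\\hline
\text{finite effective viscosity, \cite{D}}&\rho^{-1}&\rho^{-1/2}&|\log\rho|&1\\
\text{homogenization, \cite{D}}&\rho^{-3/2}&\rho^{-1}&\rho^{-3/2}&\rho^{1-d/2}\\
\text{homogenization, this work}&\rho^{-1}&\rho^{-3/4}&|\log\rho|^2&1
\end{array}
\]
For $d=3,4,5$ and any smaller exponent in~\eqref{eq:crit}, we exhibit a suspension for which correctors exist and the velocity field almost surely fails to converge. In particular, a finite effective viscosity does not imply homogenization, even in 3D.

The absence of a condition for $d\ge6$ is asserted in the survey~\cite{DGrev} with a reference to~\cite{D}, where the corresponding statement concerns correctors only. In another direction, homogenization is proved in~\cite{DG21} under moment bounds on the diameter of clusters of close particles; see also~\cite{GVGL} for the scalar problem. That condition allows contacts but excludes infinite clusters, so it is not comparable with~\eqref{eq:crit}.

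\medskip
The difficulty is to cut off the corrector. This destroys rigidity, and restoring it costs the squared error weighted by $a(\rho)$. In 3D the weight is merely integrable, so the error has to be \emph{uniformly} small, and the truncations used for scalar equations~\cite[Chapter~8]{JKO} are not available. We combine three ingredients.
\begin{enumerate}[---]
\item The cut-off only varies across well-chosen hypersurfaces. This idea, which explains the exponent $\frac{d-1}2$, is taken from Briane and Casado-D\'iaz~\cite{BCD} and Bella and Sch\"affner~\cite{BS}; see also~\cite{RS}. For elliptic systems it yields homogenization when the coefficients are bounded in $L^p$ with $p>\frac{d-1}2$, cf.~\cite{BCD}. It does not by itself reach the 3D endpoint, since $H^1$ does not embed in $L^\infty$ on a surface.
\item Correcting the divergence by a singular integral would ruin uniform bounds. We instead apply the cut-off, suitably smoothed, to each dyadic block of a vector potential, as in Bony's paraproduct~\cite{Bony}.
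\item In 3D the squared error at scale $2^k$ then carries a loss of a factor $k$. By stationarity the relevant energies are summable in $k$. As $\sum_k\frac1k=\infty$, some scales are good, and one good scale is enough to build test functions on all larger scales.
\end{enumerate}
The counterexample views chains of almost touching balls as the bars of a pin-jointed framework, in the spirit of network approximations~\cite{BBP}. It is known from Camar-Eddine and Seppecher~\cite{CES} that high-contrast frameworks can produce nonlocal limits. Here we need a single stationary framework that acts on all scales and has as few narrow gaps as possible.

\medskip
Let us now describe the model. Let $\Ic=\bigcup_nI_n\subset\R^d$ be the union of the particles, let $U$ be a bounded Lipschitz domain, and let $\delta\in(0,1)$ be fixed. For $\e>0$, let $\Nc_\e(U)$ be any set of indices with
\begin{equation}\label{eq:N}
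\{n:\e(I_n+B_\delta)\subset U\}\subset\Nc_\e(U)\subset\{n:\e\overline{I_n}\subset U\},
\end{equation}
and set $\Ic_\e(U):=\bigcup_{n\in\Nc_\e(U)}\e I_n$. Admissible velocities form the space
\[\Vc_\e:=\{v\in H^1_0(U)^d:\Div v=0,\ \D(v)=0\text{ in }\Ic_\e(U)\}.\]
For $f\in L^2(U)^d$, the velocity of the suspension is the unique $u_\e\in\Vc_\e$ such that
\begin{equation}\label{eq:ueps}
2\int_U\D(v):\D(u_\e)=\int_{U\setminus\Ic_\e(U)}v\cdot f\qquad\text{for all }v\in\Vc_\e.
\end{equation}
This is the weak form of the Stokes equations with no-slip conditions on force-free and torque-free particles. The pressure $S_\e$ is determined, up to a constant, by requiring
\begin{equation}\label{eq:Seps}
2\int_U\D(v):\D(u_\e)=\int_{U\setminus\Ic_\e(U)}(v\cdot f+S_\e\Div v)
\end{equation}
for all compactly supported $v\in H^1(U)^d$ with $\D(v)=0$ in $\Ic_\e(U)$.

\subsection*{Notation}
\begin{enumerate}[\quad$\bullet$]
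\item We write $\D(v)$ for the symmetric part of $\nabla v=(\partial_jv_i)_{ij}$, and call $v$ \emph{rigid} where $\D(v)=0$. The divergence of a matrix field is taken row by row, so $\Div\Psi$ is divergence-free if $\Psi$ is skew-symmetric. We set $u\wedge v=u\otimes v-v\otimes u$.
\item $\Mo$ is the space of trace-free symmetric matrices, $\Ec$ is an orthonormal basis of it, and $\nabla_Ev=E:\nabla v$.
\item Balls are denoted by $B_r(x)$, with $r=1$ or $x=0$ omitted, and $\nu$ is the outer normal to a particle. Averaged norms are $\|g\|_{\underline L^q(A)}=(\fint_A|g|^q)^{1/q}$, with the supremum if $q=\infty$.
\item Constants in $\lesssim$ and $\simeq$ may depend on $d$, $\delta$, the domains, and the exponents and moment bounds that are assumed.
\end{enumerate}

\section{Main results}

\subsection{Assumptions}
Throughout, $d\ge3$. Stationarity refers to a measurable, measure-preserving, ergodic action of $\R^d$ on a probability space $(\Omega,\Pm)$.

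\medskip\noindent
{\bf Assumption (H$^\circ_\delta$)} --- General conditions.
{\it The family $\{(x_n,I_n)\}_n$ is stationary. Each $I_n\subset B(x_n)$ is a connected open set with connected boundary, and it satisfies interior and exterior ball conditions of radius $\delta$. The closures $\overline{I_n}$ are disjoint.}

\medskip\noindent
{\bf Assumption (H$'_\delta$)} --- Non-degenerate contacts.
{\it For each $n$ there is a possibly empty set $Y_n\subset\partial I_n$, whose points are at mutual distance at least $\delta$, such that}
\[\dist(x,\Ic\setminus I_n)\ge\delta\min\{1,\dist(x,Y_n)^2\}\qquad\text{\it for all }x\in\partial I_n.\]

\medskip
Thus gaps open quadratically around the quasi-contact points $Y_n$. This is the form in which the non-degeneracy assumption of~\cite{D} is used there, cf.~\cite[Lemma~3.3]{D}. It holds for balls with radii bounded below. We set
\[\rho_n:=\min\{\tfrac14,\dist(I_n,\Ic\setminus I_n)\},\qquad \Aa:=1+\sum_na(\rho_n)\one_{B(x_n)},\]
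and for $p>0$ we consider the moment condition
\begin{equation}\tag{M$_p$}
\sum_n\E\big[a(\rho_n)^p\,\one_{0\in I_n}\big]<\infty.
\end{equation}
As the balls $B(x_n)$ have bounded overlap and $|I_n|\simeq1$, it is equivalent to $\E[\Aa^p]<\infty$.

\subsection{Correctors}
Let $\Lpot$ be the closure in $L^2(\Omega)^{d\times d}$ of the gradients of stationary vector fields. Its elements are the centered, square-integrable, stationary gradients $\nabla\psi$, and suitably anchored potentials satisfy $\e\psi(\frac\cdot\e)\to0$ almost surely in $L^s_\loc$ for $s<\frac{2d}{d-2}$; see~\cite[Chapter~7]{JKO}. For $E\in\Mo$, the effective viscosity is defined by
\begin{equation}\label{eq:B}
E:\Bb E:=\inf\big\{\E[|\D(\psi)+E|^2]:\nabla\psi\in\Lpot,\ \Div\psi=0,\ \D(\psi)+E=0\text{ in }\Ic\big\}.
\end{equation}
Competitors satisfy $\E[|\nabla\psi|^2]=2\E[|\D(\psi)|^2]$. Hence, if $\Bb$ is finite, there is a unique minimizer $\nabla\psi_E$, which is linear in $E$. We call $\psi_E$ the corrector and set $F_E:=\D(\psi_E)+E$. Condition (M$_1$) implies that $\Bb$ is finite~\cite{D}; the argument is recalled in~\eqref{eq:phi0} below.

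\subsection{Homogenization result}
Let $\lambda:=\E[\one_\Ic]$, and let $(\bar u,\bar S)\in H^1_0(U)^d\times L^2(U)$ solve
\begin{equation}\label{eq:hom}
-\Div(2\Bb\D(\bar u))+\nabla\bar S=(1-\lambda)f,\qquad\Div\bar u=0\qquad\text{in }U.
\end{equation}

\begin{theor1}[Homogenization at the critical exponent]\label{th:main}
Assume {\rm(H$^\circ_\delta$)}, {\rm(H$'_\delta$)}, and {\rm(M$_{(d-1)/2}$)}. Then the following hold almost surely, for all $f\in L^2(U)^d$, as $\e\downarrow0$.
\begin{enumerate}[(i)]
\item $u_\e\cvf\bar u$ weakly in $H^1_0(U)^d$.
\item On every open set $U'\subset U$ on which $\nabla\bar u$ is bounded,
\begin{equation}\label{eq:corr}
\Big\|\nabla u_\e-\nabla\bar u-\sum_{E\in\Ec}\nabla\psi_E(\tfrac\cdot\e)\nabla_E\bar u\Big\|_{L^2(U')}\to0.
\end{equation}
If $\bar u\in W^{2,s}(U)^d$ with $s>d$, then $u_\e-\bar u-\sum_{E}\e\psi_E(\frac\cdot\e)\nabla_E\bar u\to0$ in $H^1(U)^d$.
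\item Let {\rm(M$_p$)} hold for some $p>1$, which is automatic if $d\ge4$. Let $1<\alpha<\frac d{d-1}$ with $\alpha\le\frac{2p}{p+1}$. There are centered stationary fields $\Pi_E\in L^\alpha(\Omega)$ such that, for bounded~$f$ and every Lipschitz domain $U'\Subset U$,
\[\inf_{c\in\R}\Big\|S_\e-\bar S-\sum_{E\in\Ec}\Pi_E(\tfrac\cdot\e)\nabla_E\bar u-c\Big\|_{L^\alpha(U'\setminus\e\Ic)}\to0.\]
\end{enumerate}
\end{theor1}

Unlike in~\cite{D}, no moment bound is imposed on the distances between the particles and $\partial U$, which is why (iii) is an interior statement. In the fluid, $\Pi_E$ plays the role of $\Sigma_E+\bar{\boldsymbol b}:E$ in~\cite{D}. We make no claim on the pressure in 3D under (M$_1$) alone.

\subsection{Optimality}
The exponent $\frac{d-1}2$ cannot be lowered, even if correctors are assumed to exist.

\begin{theor1}[Failure below the critical exponent]\label{th:counter}
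Let $d\in\{3,4,5\}$ and $0<p<\frac{d-1}2$. Let $U=B$, and let $\Nc_\e(U)$ be the smallest set allowed by~\eqref{eq:N}. There exist $f\in C^\infty_c(U)^d$ and an ensemble of balls satisfying {\rm(H$^\circ_\delta$)} and {\rm(H$'_\delta$)} for some $\delta$, such that {\rm(M$_p$)} holds, $\Bb$ is finite, and almost surely
\[\liminf_{\e\downarrow0}\int_Uf\cdot u_\e<\limsup_{\e\downarrow0}\int_Uf\cdot u_\e.\]
\end{theor1}

In 3D, the following elementary example shows further that $\E[\rho^{-1}]<\infty$ cannot be replaced in Theorem~\ref{th:main} by any weaker condition on the law of $\rho$. For $d=4,5$ we do not address logarithmic refinements of~\eqref{eq:crit}.

\begin{prop1}[Infinite viscosity]\label{prop:inf}
Let $\mu$ be a probability measure on $(0,\frac14]$ with $\int a\,d\mu=\infty$. There is an ensemble of balls satisfying {\rm(H$^\circ_\delta$)} and {\rm(H$'_\delta$)}, in which the distances $\rho_n$ have empirical distribution $\mu$, such that the infimum~\eqref{eq:B} is infinite whenever $E_{11}\ne0$.
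\end{prop1}

\section{Lubrication estimates}

We repeatedly use Bogovskii's theorem~\cite[Theorem~III.3.1]{Galdi}: in a bounded Lipschitz domain $O$, for $1<s<\infty$, every $h\in L^s(O)$ with zero mean is the divergence of some $z\in W^{1,s}_0(O)^d$ with $\|\nabla z\|_{L^s}\le C\|h\|_{L^s}$. The domains below have bounded diameter and uniform Lipschitz character, so this constant is uniform, as are their extension, Poincar\'e, and Korn constants.

\subsection{Restoring rigidity}
For a divergence-free $g\in H^1(I_n)^d$, let $P_ng$ be the field of least Dirichlet energy among all divergence-free $h\in H^1_0(I_n+B_\delta)^d$ with
\[\D(h)=\D(g)\text{ in }I_n,\qquad h=0\text{ in }\Ic\setminus I_n.\]
The map $P_n$ is linear, and $N_n(g):=\|\nabla P_ng\|_{L^2}$ is a seminorm that vanishes on rigid motions. If $g$ is divergence-free on $\R^d$, then $g-\sum_nP_ng$ is divergence-free and rigid on all particles. By bounded overlap,
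\begin{equation}\label{eq:overlap}
\Big\|\nabla\sum_nP_ng\Big\|_{L^2}^2\lesssim\sum_nN_n(g)^2.
\end{equation}

The set $Y:=\bigcup_nY_n$ has boundedly many points in each unit ball. We can therefore fix $r=r(d,\delta)\le\frac\delta{100}$ such that all connected components of $Y+B_{2r}$ have diameter at most~$\frac12$.

The next lemma is a variant of~\cite[Proposition~3.1]{D}, and its proof uses the same cut-off of vector potentials, as in~\cite{GVH}. We need two refinements: regularity is only required near $Y_n$, and only normal velocities pay the full price $a(\rho_n)$.

\begin{lem}\label{lem:ext}
Assume {\rm(H$^\circ_\delta$)} and {\rm(H$'_\delta$)}.
\begin{enumerate}[(i)]
\item For $d<s\le\infty$ and divergence-free $g\in H^1(I_n)^d$,
\[N_n(g)\lesssim a(\rho_n)^{\frac12}\big(\|\nabla g\|_{L^2(I_n)}+\|\nabla g\|_{L^s(I_n\cap(Y_n+B_r))}\big).\]
\item For divergence-free $g\in C^2_b(I_n+B_r)^d$,
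\[N_n(g)^2\lesssim\log(2+a(\rho_n))\,\|g\|_{C^2_b(I_n+B_r)}^2+a(\rho_n)\sum_{y\in Y_n}|g(y)\cdot\nu(y)|^2.\]
\end{enumerate}
\end{lem}

\begin{proof}
In case (i), let $K=K_y$ be the sum of the two norms; we may assume $s<\infty$ and $\int_{I_n}g=0$. In case (ii), let $K:=\|g\|_{C_b^2}$ and $K_y:=|g(y)\cdot\nu(y)|$. In both cases $\|g\|_{H^1(I_n)}\lesssim K$. Write $d_n:=\dist(\cdot,I_n)$.

\step1 Local potentials.\\
For $y\in Y_n$ we construct a skew-symmetric $\Psi_y$ on $B_r(y)$ with $\Div\Psi_y=g$ in $I_n\cap B_{r/2}(y)$ and
\begin{equation}\label{eq:pot}
\|\Psi_y\|_{H^2}+\|\Psi_y\|_{W^{1,\infty}}\lesssim K,\qquad|\Psi_y(x)|\lesssim K\big(|x-y|^2+d_n(x)\big)+K_y|x-y|.
\end{equation}
Take $y=0$. In case (i), extend $g|_{I_n\cap B_{r/2}}$ to $W^{1,s}_0(B_r)^d$ and correct the divergence in $B_r\setminus\overline{I_n\cap B_{r/2}}$ by Bogovskii's theorem. If $\tilde g$ is the result, then $\triangle^{-1}(\nabla\tilde g-\nabla\tilde g^T)$ has divergence $\tilde g$ and has norm $O(K)$ in $W^{2,s}(B_r)\subset W^{1,\infty}(B_r)$. It suffices to subtract its value at $0$.

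In case (ii), write $g(0)=\tau+c\nu$ with $\nu=\nu(0)$ and $\tau\perp\nu$, and set
\[\Psi_0(x):=(x\cdot\nu)\,\tau\wedge\nu+\frac c{d-1}\,\nu\wedge x+\int_0^1t^{d-2}(g(tx)-g(0))\wedge x\,dt.\]
The three terms have divergences $\tau$, $c\nu$, and $g-g(0)$. Since $|x\cdot\nu|\lesssim d_n(x)+|x|^2$ outside $I_n$, we get~\eqref{eq:pot}, where the pointwise bound is only claimed and used for $x\notin I_n$.

\step2 Cut-off in the gaps.\\
Let $\ell(x):=\rho_n+|x-y|^2$. If $x\in B_r(y)$ lies in another particle and $\bar x$ is its projection on $\partial I_n$, then (H$'_\delta$) gives $d_n(x)\ge\max\{\rho_n,\delta|\bar x-y|^2\}$. Hence $\ell(x)\le C_0d_n(x)$ for a constant $C_0\ge1$. Set $w_y:=\zeta(C_0d_n/\ell)$, where $\zeta$ is smooth, equals $1$ on $[0,\frac12]$, and vanishes on $[1,\infty)$. Then $w_y=1$ on $I_n$ and $w_y=0$ on the other particles. Its derivatives are supported in the layer $\{0<d_n\le\ell\}$, where $|\nabla^jw_y|\lesssim\ell^{-j}$ for $j=1,2$.

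Take $\zeta_y\in C^\infty_c(B_{r/2}(y))$ equal to $1$ on $B_{r/4}(y)$, and set $h_y:=\Div(w_y\zeta_y\Psi_y)$. By~\eqref{eq:pot}, the terms of $\nabla h_y$ in which $w_y$ is differentiated are $O(K\ell^{-1}+K_y\ell^{-3/2})$. For $t\ge\sqrt{\rho_n}$, the part of the layer in $B_t(y)$ has volume $O(t^{d+1})$. Summing over dyadic $t\in[\sqrt{\rho_n},1]$, we get
\[\int|\nabla h_y|^2\lesssim K^2+\sum_t\big(K^2t^{d-3}+K_y^2t^{d-5}\big)\lesssim K^2\log(2+a(\rho_n))+K_y^2\,a(\rho_n).\]

\step3 Conclusion.\\
On $I_n$, the field $g':=g-\sum_yh_y=g-\sum_y\Div(\zeta_y\Psi_y)$ is divergence-free, has $H^1$ norm $O(K)$, and vanishes in $Y_n+B_{r/4}$. For small $t=t(d,\delta)$, the shell
\[O:=(I_n+B_t)\setminus\overline{I_n\cup(Y_n+B_{r/8})}\]
meets no particle, by (H$'_\delta$). It is uniformly Lipschitz, and it is connected because $\partial I_n$ is connected and $d\ge3$. Extend $g'$ to $H^1(\R^d)^d$, and multiply it by a cut-off that equals $1$ on $I_n\setminus(Y_n+B_{r/4})$ and vanishes on $Y_n+B_{r/8}$ and outside $I_n+B_t$. Correct the divergence in $O$ by Bogovskii's theorem. This extends $g'$ with energy $O(K^2)$, and adding $\sum_yh_y$ yields a competitor for $P_ng$.
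\end{proof}

Under (M$_1$), part (i) shows that the stationary field
\begin{equation}\label{eq:phi0}
\phi_E^\circ:=-\sum_nP_n(Ex)
\end{equation}
is a competitor in~\eqref{eq:B}, so that $\Bb$ is finite.

\subsection{Lower bound}
For balls, the classical lubrication scaling is attained.

\begin{lem}\label{lem:low}
Let $I,I'$ be balls with radii in $[\delta,1]$ at distance $\rho\in(0,\frac14]$, and let $\nu$ be a unit vector along their line of centers. Let $v\in H^1$ be divergence-free on the convex hull $H$ of $I\cup I'$ and rigid on both balls, with values $V,V'$ at their centers. Then
\[a(\rho)\,|(V'-V)\cdot\nu|^2\lesssim\int_H|\nabla v|^2.\]
\end{lem}

\begin{proof}
Subtracting the rigid motion $v|_I$ preserves the left-hand side and increases the right-hand side at most by a constant factor. So assume $v=0$ on $I$. For $t\le\frac\delta2$, let $\Sigma_t$ be the part, lying between the balls, of the cylinder of radius $t$ around the line of centers. Its height is $h\lesssim\rho+t^2$. The flux of $v$ through $\Sigma_t$ equals that through the corresponding cap of $\partial I'$. Hence
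\[t^{d-1}|V'\cdot\nu|\lesssim\int_{\Sigma_t}|v|\le h\int_{\Sigma_t}|\nabla v|\lesssim(t^{d-2}h^3)^{\frac12}\|\nabla v\|_{L^2(\Sigma_t)}.\]
Square, integrate in $t$, and use $\int_0^{\delta/2}t^d(\rho+t^2)^{-3}dt\simeq a(\rho)$.
\end{proof}

\section{Homogenization}

In this section we prove Theorem~\ref{th:main}, whose assumptions are in force. We set
\[p_0:=\tfrac{d-1}2,\qquad q:=\tfrac{2(d-1)}{d-3}\in(2,\infty],\qquad\text{so that}\qquad\tfrac1{p_0}+\tfrac2q=1,\qquad\tfrac1{d-1}+\tfrac1q=\tfrac12.\]

\subsection{Localization of correctors}
The choice of a good scale relies on the following estimate, in which no independence is assumed.

\begin{lem}\label{lem:max}
Let $X\ge0$ be square-integrable. There are numbers $c_j\ge0$ with $\sum_{j\ge0}c_j^2\lesssim\E[X^2]$ such that, for all $j$ and all random variables $X_1,\dots,X_{2^j}$ distributed as~$X$,
\[\E\big[\|(X_i)_i\|_{\ell^q}\big]\le2^{\frac j2}c_j.\]
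\end{lem}

\begin{proof}
Let $t_l:=\inf\{t\ge0:\Pm[X>t]\le2^{-l}\}$ for $l\ge0$. Comparison with the decreasing rearrangement of $X$ gives $\sum_l2^{-l}t_l^2\le2\E[X^2]$. Moreover $X_i\le\sum_{l\ge1}t_l\one_{X_i>t_{l-1}}$ almost surely. The number of indices $i$ with $X_i>t_{l-1}$ has mean at most $2^{j-l+1}$, so the vector $(\one_{X_i>t_{l-1}})_i$ has expected $\ell^q$ norm at most $2\min\{2^{j-l},2^{(j-l)/q}\}$. We may thus take
\[c_j:=2\sum_{l\ge1}2^{-\frac l2}t_l\,\min\big\{2^{\frac12(j-l)},2^{(\frac1q-\frac12)(j-l)}\big\}.\]
Since $q>2$, this is the convolution of an $\ell^2$ sequence with an $\ell^1$ sequence.
\end{proof}

The next proposition is the core of the proof. On one large cube, it replaces the corrector by a compactly supported field that can be made rigid at small cost.

\begin{prop}\label{prop:loc}
Let $E\in\Ec$ and $\eta\in(0,1)$. There exist a deterministic cube $Q=[0,L)^d$ and a random variable $Z\ge0$ with $\E[Z]\lesssim\eta$ such that the following holds. Almost surely, there is a divergence-free $\phi\in H^1(\R^d)^d$, supported in $[2,L-2]^d$, with
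\begin{equation}\label{eq:loc}
\mathcal R(\phi):=\int_Q|\nabla\phi-\nabla\psi_E|^2+\sum_{n:x_n\in Q}N_n(\phi+Ex)^2\le Z|Q|.
\end{equation}
\end{prop}

\begin{proof}
Write $\psi=\psi_E$. Fix a power of two $M\ge100/\eta$, and let $L=M2^k$, where $k$ will be chosen in Step~3. There are four steps.

\step1 Dyadic potentials.\\
Choose a radial $\varphi\in C^\infty_c(B)$ with $\int\varphi=1$ and $\int|x|^2\varphi=0$. Set $\varphi_m:=2^{-md}\varphi(2^{-m}\cdot)$ for $m\ge0$, and let $\varphi_{-1}$ be the Dirac mass. By Newton's theorem, $G_m:=\triangle^{-1}(\varphi_{m-1}-\varphi_m)$ is supported in $B_{2^m}$. The fields
\[\Psi_m:=G_m*(\nabla\psi-\nabla\psi^T),\qquad m\ge0,\]
are stationary and skew-symmetric. Since $\Div\psi=0$, they satisfy
\begin{equation}\label{eq:tele}
\Div\Psi_m=(\varphi_{m-1}-\varphi_m)*\psi.
\end{equation}
Define stationary fields with continuous realizations by
\[b_0(x):=\|\nabla\psi\|_{L^2(B_3(x))},\qquad b_m(x):=\sum_{j=0}^22^{m(j-2)}\|\nabla^j\Psi_m\|_{L^\infty(B_2(x))}\quad(m\ge1).\]
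Elliptic regularity gives $\|\Psi_0\|_{H^2(B_2(x))}\lesssim b_0(x)$. We claim that
\begin{equation}\label{eq:square}
\sum_{m\ge0}\E[X_m^2]<\infty,\qquad\text{where}\quad X_m:=\sup_{|x|\le(3+d)2^m}b_m(x).
\end{equation}
Indeed, $G_1$ is smooth and $\int G_1=\frac1{2d}\int|x|^2\triangle G_1=0$. For $m\ge1$ we have $\widehat G_m(\xi)=4^{m-1}\widehat G_1(2^{m-1}\xi)$. Let $\mathfrak m$ be the spectral measure of $\nabla\psi-\nabla\psi^T$, which is finite. The Sobolev embedding at scale $2^m$ and stationarity yield
\[\E[X_m^2]\lesssim\sum_{j=0}^{d+2}4^{m(j-2)}\E[|\nabla^j\Psi_m|^2]\lesssim\int(1+|2^m\xi|)^{2d+4}|\widehat G_1(2^{m-1}\xi)|^2\,d\mathfrak m(\xi).\]
As $\widehat G_1$ is a Schwartz function vanishing at $0$, the sum of the integrands over $m$ is bounded. This proves~\eqref{eq:square}.

\step2 Divergence-free cut-off.\\
Let $\chi:\R^d\to[0,1]$ be Lipschitz and supported in $[10\cdot2^k,L-10\cdot2^k]^d$. For $m\ge1$, set $\chi_m:=\varphi_m*\chi$. At the unit scale we need a version of $\chi$ that is constant near quasi-contact points. Let $\pi$ map each component of $Y+B_{2r}$ to one of its points and be the identity elsewhere. Set $\chi_0:=r^{-d}\varphi(\frac\cdot r)*(\chi\circ\pi)$, which is constant on $B_r(y)$ for each $y\in Y$. If $\omega_m(x)$ denotes the oscillation of $\chi$ on $B_{3\cdot2^m}(x)$, then
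\begin{equation}\label{eq:chim}
\|\nabla^j(\chi_m-\chi(x))\|_{L^\infty(B_2(x))}\lesssim2^{-mj}\omega_m(x),\qquad m\ge0,\quad j=0,1,2.
\end{equation}
Now define
\[\phi:=\sum_{m=0}^k\Div(\chi_m\Psi_m),\qquad\Gamma:=\sum_{m=0}^k\omega_mb_m,\qquad\zeta_k:=\sup_Q|\varphi_k*\nabla\psi|.\]
The field $\phi$ is divergence-free and has the required support. For each fixed $x$, identity~\eqref{eq:tele} gives
\begin{equation}\label{eq:dec}
\phi=\chi(x)(\psi-\varphi_k*\psi)+R_x,\qquad R_x:=\sum_{m=0}^k\Div\big((\chi_m-\chi(x))\Psi_m\big).
\end{equation}
By~\eqref{eq:chim}, we have $\|\nabla R_x\|_{L^2(B_2(x))}\lesssim\Gamma(x)$. If $x\in B(x_n)$, so that $I_n\subset B_2(x)$, we also have
\[\|\nabla R_x\|_{L^\infty(I_n\cap(Y_n+B_r))}\lesssim\Gamma(x).\]
For the terms $m\ge1$ this follows again from~\eqref{eq:chim}. The term $m=0$ coincides on $B_r(y)$ with $\psi-\varphi_0*\psi$ times a constant of size $O(\omega_0(x))$. On $I_n$, both $\varphi_0*\nabla\psi$ and the constant matrix $\nabla\psi$ are $O(b_0(x))$, which gives the bound.

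We insert~\eqref{eq:dec} in the seminorm $N_n$, which vanishes on $\psi+E\,\cdot$, and apply Lemma~\ref{lem:ext}(i) to the other terms. For $x\in B(x_n)$, this yields
\[N_n(\phi+E\,\cdot)\lesssim a(\rho_n)^{\frac12}\big(1-\chi(x)+\zeta_k+\Gamma(x)\big).\]
Similarly, $\|\nabla\phi-\nabla\psi\|_{L^2(B_2(x))}\lesssim(1-\chi(x))b_0(x)+\zeta_k+\Gamma(x)$ for all $x$. Squaring and integrating over $x\in Q$, we obtain
\begin{equation}\label{eq:R}
\mathcal R(\phi)\lesssim\int_Q(1-\chi)(\Aa+b_0^2)+\int_Q\Aa\,(\zeta_k^2+\Gamma^2).
\end{equation}

\step3 Choice of the scale.\\
Consider the stationary field
\[H_k(x):=\sum_{m=0}^k2^{m-k}\sup_{|x'-x|\le3\cdot2^m}b_m(x'),\]
and the sections $Q_{i,t}:=\{x\in Q:x_i=t\}$. Each section splits into $2^j$ cubes of side $2^m$, where
\[j=j(k-m):=(d-1)(k-m+\log_2M).\]
On each of these cubes, the $m$th supremum is bounded by a random variable distributed as $X_m$. Let $(c_{m,j})_j$ be given by Lemma~\ref{lem:max} for $X_m$. Since $2^{m-k}2^{-j/q}=M2^{-j/2}$, we find for all $i,t$,
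\[\E\big[\|H_k\|_{\underline L^q(Q_{i,t})}\big]\le Ms_k,\qquad s_k:=\sum_{m=0}^kc_{m,j(k-m)}.\]
Each pair $(m,j)$ occurs for at most one $k$. By the Cauchy--Schwarz inequality and~\eqref{eq:square},
\[\sum_{k\ge0}\frac{s_k^2}{k+1}\le\sum_{m,j}c_{m,j}^2\lesssim\sum_m\E[X_m^2]<\infty.\]
Consequently $s_k\to0$ along a deterministic subsequence.

Let $T_i^-$ and $T_i^+$ be the closed sets of those $t$ in $[10\cdot2^k,11\cdot2^k]$ and in $[L-11\cdot2^k,L-10\cdot2^k]$, respectively, for which $\|H_k\|_{\underline L^q(Q_{i,t})}\le\eta$. Consider the event
\[\mathcal G_k:=\big\{\zeta_k\le\eta,\text{ and }|T_i^\pm|\ge2^{k-1}\text{ for all $i$ and both signs}\big\}.\]
Markov's inequality gives $\Pm[|T_i^\pm|<2^{k-1}]\le2Ms_k/\eta$. Also $\zeta_k\to0$ almost surely, since $\nabla\psi(2^k\cdot)\cvf0$ in $L^2_\loc$ by the ergodic theorem. So $\Pm[\mathcal G_k]\to1$ along the subsequence. Spatial averages of an integrable stationary field are uniformly integrable, so we can fix $k$ such that
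\begin{equation}\label{eq:bad}
\E\Big[\one_{\mathcal G_k^c}\fint_Q(\Aa+b_0^2)\Big]\le\eta.
\end{equation}

\step4 Choice of the cut-off.\\
Outside $\mathcal G_k$ we take $\phi=0$, for which $\mathcal R(0)\lesssim\int_Q(\Aa+b_0^2)$. On $\mathcal G_k$ we use Step~2 with
\[\chi(x):=\prod_{i=1}^d\int_{-\infty}^{x_i}\Big(\frac{\one_{T_i^-}}{|T_i^-|}-\frac{\one_{T_i^+}}{|T_i^+|}\Big).\]
This equals $1$ on $Q':=[11\cdot2^k,L-11\cdot2^k]^d$. For $x\in Q$, let $x^{(i)}$ be obtained from $x$ by replacing $x_i$ with a nearest point of $T_i^-\cup T_i^+$. The $i$th factor of $\chi$ is $2^{1-k}$-Lipschitz, and it is constant on $B_{3\cdot2^m}(x)$ unless $|x-x^{(i)}|\le3\cdot2^m$. Therefore
\[\Gamma(x)\lesssim\sum_{i=1}^d\sum_{m=0}^k2^{m-k}b_m(x)\one_{|x-x^{(i)}|\le3\cdot2^m}\le\sum_{i=1}^dH_k(x^{(i)}).\]
Integrating the $i$th term first at fixed $x_i$, we get $\|\Gamma\|_{\underline L^q(Q)}\lesssim\eta$ from the definition of $T_i^\pm$. By~\eqref{eq:R} and H\"older's inequality, \eqref{eq:loc} holds with $Z$ a constant multiple of
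\[\frac1{|Q|}\int_{Q\setminus Q'}(\Aa+b_0^2)+\eta^2\|\Aa\|_{\underline L^{p_0}(Q)}+\one_{\mathcal G_k^c}\fint_Q(\Aa+b_0^2).\]
The expectation is $O(M^{-1}+\eta)=O(\eta)$, by (M$_{p_0}$) and~\eqref{eq:bad}.
\end{proof}

\subsection{Oscillating test functions}
Tiling space with the good cube gives test functions for all small $\e$.

\begin{lem}\label{lem:rec}
Almost surely, for every divergence-free $w\in C^\infty_c(U)^d$ there are $w_\e\in\Vc_\e$ with
\begin{equation}\label{eq:rec}
\Big\|\nabla w_\e-\nabla w-\sum_{E\in\Ec}\nabla\psi_E(\tfrac\cdot\e)\nabla_Ew\Big\|_{L^2(U)}^2\to0.
\end{equation}
In particular, $w_\e\cvf w$ in $H^1_0(U)^d$.
\end{lem}

\begin{proof}
Fix $\eta$. For each $E\in\Ec$, tile $\R^d$ by translates $Q$ of the cube of Proposition~\ref{prop:loc}. Let $z_Q$ be their centers, and let $\phi_{E,Q}$ and $Z_{E,Q}$ be given by stationarity. The ergodic theorem for the lattice of translations gives almost surely
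\[\limsup_{\e\downarrow0}\e^d\sum_E\sum_{Q:\e Q\subset U}Z_{E,Q}|Q|\le\bar Z_\eta,\]
for a random variable with $\E[\bar Z_\eta]\lesssim\eta$. Set
\[v:=\e^{-1}w(\e\cdot)+\sum_E\sum_Q\nabla_Ew(\e z_Q)\,\phi_{E,Q},\qquad w_\e:=\e\Big(v-\sum_nP_nv\Big)(\tfrac\cdot\e).\]
Then $w_\e\in\Vc_\e$ for small $\e$. For given $n$ and $E$, only the cube $Q\ni x_n$ contributes to $v$ on $I_n$. There, $\e^{-1}w(\e\cdot)$ is the sum of $\sum_E\nabla_Ew(\e z_Q)Ex$, of a rigid motion, and of a field with gradient $O_{w,\eta}(\e)$. Hence
\[N_n(v)\le C_{w,\eta}\,\e\,a(\rho_n)^{\frac12}+C_w\sum_EN_n(\phi_{E,Q}+Ex).\]
By~\eqref{eq:overlap}, \eqref{eq:loc}, and the ergodic theorem for $\Aa$ and $|\nabla\psi_E|^2$, the upper limit of the expression in~\eqref{eq:rec} is at most $C_w\bar Z_\eta$. Since $\inf_j\bar Z_{1/j}=0$ almost surely, a diagonal argument concludes the proof. Note that no measurable choice of $\phi_{E,Q}$ is needed.
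\end{proof}

The corresponding div-curl statement uses only the finiteness of $\Bb$.

\begin{lem}\label{lem:dc}
Almost surely, if $v_\e\in\Vc_\e$ and $v_\e\cvf v$ in $H^1_0(U)^d$, then
\[\D(v_\e):F_E(\tfrac\cdot\e)\to\D(v):\Bb E\qquad\text{in }\mathcal D'(U).\]
Moreover, $\int F_E:\D(g)=0$ for every compactly supported, divergence-free $g\in H^1(\R^d)^d$ that is rigid on $\Ic$.
\end{lem}

\begin{proof}
Let $\mathcal K\subset L^2(\Omega)^{d\times d}$ be the closed space of stationary fields that are trace-free everywhere and skew-symmetric on $\Ic$. The Euler--Lagrange equation for~\eqref{eq:B} reads
\[F_E\in(\Lpot\cap\mathcal K)^\perp=\overline{(\Lpot)^\perp+\mathcal K^\perp}.\]
Write accordingly $F_E=\sigma_j+\tau_j+r_j$ with $\|r_j\|_{L^2(\Omega)}\le2^{-j}$. Here $\sigma_j\perp\Lpot$ has divergence-free realizations, while $\tau_j$ is symmetric on $\Ic$ and is a multiple of $\Id$ elsewhere.

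For small $\e$, we have $\nabla v_\e:\tau_j(\frac\cdot\e)=0$ on any given compact subset of $U$. An integration by parts and Rellich's theorem give $\nabla v_\e:\sigma_j(\frac\cdot\e)\to\nabla v:\E[\sigma_j]$ in $\mathcal D'(U)$. The contribution of $r_j$ is $O(2^{-j})$ in the limit. Finally, if $A$ is a trace-free matrix with symmetric part $E'$, then $A+\nabla\psi_{E'}\in\mathcal K$, so
\[A:\E[\sigma_j]=\E[(A+\nabla\psi_{E'}):\sigma_j]=\E[(A+\nabla\psi_{E'}):(F_E-r_j)]\to E':\Bb E.\]
This proves the first claim. The second follows from $\int(\sigma_j+\tau_j):\nabla g=0$, since $r_j\to0$ almost surely in $L^2_\loc$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
We treat first the velocity and then the pressure.

\step1 Proof of (i) and (ii).\\
The family $(u_\e)$ is bounded in $H^1_0(U)^d$. Let $u_0$ be a weak limit point, and test~\eqref{eq:ueps} with the fields $w_\e$ of Lemma~\ref{lem:rec}. Since $\D(w_\e)-\sum_EF_E(\frac\cdot\e)\nabla_Ew\to0$ in $L^2$, Lemma~\ref{lem:dc} gives
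\[2\int_U\D(u_0):\Bb\D(w)=(1-\lambda)\int_Uw\cdot f.\]
Hence $u_0=\bar u$, which is (i).

Testing with $u_\e$ gives $\int|\D(u_\e)|^2\to\int\D(\bar u):\Bb\D(\bar u)$, and the ergodic theorem gives $\int|\D(w_\e)|^2\to\int\D(w):\Bb\D(w)$. Expanding the square,
\[\int_U|\nabla(u_\e-w_\e)|^2=2\int_U|\D(u_\e-w_\e)|^2\to2\int_U\D(\bar u-w):\Bb\D(\bar u-w).\]
By~\eqref{eq:rec} and the weak $L^1$ convergence of $|\nabla\psi_E(\frac\cdot\e)|^2$, the upper limit of the norm in~\eqref{eq:corr} is $O(\|\nabla(\bar u-w)\|_{L^2(U)})$. Letting $w\to\bar u$ proves~\eqref{eq:corr}. The $H^1$ statement follows, as $\e\psi_E(\frac\cdot\e)\to0$ in $L^{2s/(s-2)}(U)$ for $s>d$.

\step2 Construction of $\Pi_E$.\\
We extend the flux inside the particles, following Jikov's method as in~\cite{D}. Let $s:=\alpha'$, so that $s>d$ and $\frac1{2p}+\frac1s\le\frac12$. Lemma~\ref{lem:ext}(i) and Korn's inequality give $N_n(g)\lesssim a(\rho_n)^{1/2}\|\D(g)\|_{L^s(I_n)}$. By the Hahn--Banach theorem, there is a unique $t_{E,n}\in L^\alpha(I_n;\Mo)$ of least norm such that
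\begin{equation}\label{eq:tn}
\int_{I_n}t_{E,n}:\D(g)=-\int_{\R^d}F_E:\D(P_ng)\quad\text{for all divergence-free }g\in W^{1,s}(I_n)^d.
\end{equation}
It satisfies $\|t_{E,n}\|_{L^\alpha}\lesssim a(\rho_n)^{1/2}\|F_E\|_{L^2(B_2(x_n))}$. By H\"older's inequality, the stationary field $\tilde F_E:=F_E+\sum_nt_{E,n}\one_{I_n}$ belongs to $L^\alpha(\Omega)$. Taking $g=E'x$ in~\eqref{eq:tn}, and using $\nabla\psi_{E'}-\nabla\phi^\circ_{E'}\in\Lpot\cap\mathcal K$, we find
\[E':\E[\tilde F_E]=\E[F_E:(E'+\D(\phi^\circ_{E'}))]=E':\Bb E.\]
For divergence-free $g\in C^\infty_c(\R^d)^d$, Lemma~\ref{lem:dc} gives
\[\int\tilde F_E:\D(g)=\int F_E:\D\Big(g-\sum_nP_ng\Big)=0.\]
So $2\Div\tilde F_E=\nabla\Pi$ for some function $\Pi$. Bogovskii's theorem and duality give $\|\Pi-\fint_{B_R}\Pi\|_{L^\alpha(B_R)}\lesssim\|\tilde F_E\|_{L^\alpha(B_R)}$ uniformly in $R$. The centered stationary fields $x\mapsto\Pi(x)-\fint_{B_R(x)}\Pi$ are therefore bounded in $L^\alpha(\Omega)$. A weak limit point $\Pi_E$ as $R\uparrow\infty$ is centered and satisfies
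\begin{equation}\label{eq:Pi}
\Div(2\tilde F_E-\Pi_E\Id)=0\qquad\text{in }\R^d.
\end{equation}

\step3 Proof of (iii).\\
Set $\theta_E:=\nabla_E\bar u$, which is in $W^{1,s}_\loc(U)\subset C^0(U)$ by interior regularity. Let $h$ have zero mean, vanish outside $U'\setminus\e\Ic$, and satisfy $\|h\|_{L^s}\le1$. Choose $z\in W^{1,s}_0(U')^d$ with $\Div z=h$ and $\|\nabla z\|_{L^s}\lesssim1$. Let $z_\e:=\sum_nP_n^\e z$, where $P^\e_n$ is the rescaling of $P_n$ to $\e I_n$. H\"older's and Poincar\'e's inequalities give $\|\nabla z_\e\|_{L^2}+\e^{-1}\|z_\e\|_{L^2}=O(1)$. This bound and all errors below are uniform in $h$.

Test~\eqref{eq:Seps} with $z-z_\e$, and replace $\D(u_\e)$ by $\sum_E\theta_EF_E(\frac\cdot\e)$ using~\eqref{eq:corr}. Then freeze $\theta_E$ on the support of each $P_n^\e z$ and apply~\eqref{eq:tn}. As $z$ ranges in a compact subset of $C^0$, we get
\[\int S_\e h=2\sum_E\int\theta_E\,\tilde F_E(\tfrac\cdot\e):\nabla z-(1-\lambda)\int z\cdot f+o(1).\]
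Testing~\eqref{eq:Pi} with $\theta_Ez$ shows that the first term on the right equals
\[\sum_E\int\theta_E\Pi_E(\tfrac\cdot\e)h-\sum_E\int(2\tilde F_E-\Pi_E\Id)(\tfrac\cdot\e):(z\otimes\nabla\theta_E).\]
Since $z\otimes\nabla\theta_E$ ranges in a compact subset of $L^s$, the last sum is $\int z\cdot\Div(2\Bb\D(\bar u))+o(1)$ by the ergodic theorem. With~\eqref{eq:hom}, we conclude that
\[\int\Big(S_\e-\bar S-\sum_E\theta_E\Pi_E(\tfrac\cdot\e)\Big)h=o(1),\]
and (iii) follows by duality.\qed

\section{Optimality}

This section contains the proofs of Theorem~\ref{th:counter} and Proposition~\ref{prop:inf}. For the theorem, we build a tree of linkages that forces one component of the strain to be almost the same at all its leaves. The macroscopic response then depends on whether the part of the tree inside the domain is connected, and this keeps changing as $\e\downarrow0$.

Since $p<\frac{d-1}2$, we can fix first $\beta>4$ and then $\gamma>\frac32$ such that
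\begin{equation}\label{eq:param}
\beta^p<2^{d-1},\qquad\gamma^2<2^{d-1},\qquad\gamma^2\beta>2^{d+1}.
\end{equation}
At scale $2^k$, velocities will be amplified by $\gamma^k$, and gaps will satisfy $a(\rho)\simeq A\beta^k$. The large number $A$ is chosen last, and constants below do not depend on it. We set $e:=e_1+e_2$.

\subsection{Construction of the suspension}

\subsubsection*{The tree}
Let $\xi$ be uniform in $[0,4)^d$ and let $\sigma_1,\sigma_2,\dots$ be uniform in $\{0,1\}^d$, all independent. The \emph{dyadic cubes of level $k\ge0$} are the translates by $2^{k+2}\Z^d$ of
\[Q_k:=-\xi-\sum_{j=1}^k2^{j+1}\sigma_j+(0,2^{k+2})^d.\]
The law of this system is the Haar measure on $\varprojlim\R^d/2^k\Z^d$, so it is stationary and ergodic. All constructions below follow fixed rules that commute with translations. We describe them in coordinates in which $\xi=0$.

Let $c_Q$ be the center of a dyadic cube $Q$. If $Q$ has level $k\ge1$, join $c_Q$ to the center of each of its $2^d$ children by the path that adjusts coordinates $1,2,\dots,d$ in this order. Call $T_Q$ the union of these paths. If $Q$ has level $0$, let $T_Q$ be the path $c_Q\to c_Q+e_1\to c_Q+e_1+e_3$, and call its last point a \emph{leaf}. We view $T:=\bigcup_QT_Q$ as a subgraph of $\Z^d$. The level $k(x)$ of a vertex is the least level of a cube $Q$ with $x\in T_Q$. Three properties will be used.
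\begin{enumerate}[(T1)]
\item Inside a dyadic cube $Q$, the graph $T$ consists of the $T_{Q'}$ with $Q'\subset Q$, and of one segment from $c_Q$ to the center of a face. Indeed, the paths of the parent of $Q$ meet $Q$ only along such a segment, and this segment meets no child of $Q$.
\item Vertices of level $k$ have density $O(2^{k(1-d)})$, and the levels of neighbors differ by at most one.
\item The line $x+\R e$ through a leaf $x$ meets $T$ only at the leaves $x+4\Z e$. Indeed, along it the third coordinate and the difference of the first two are odd integers, whereas points of $T$ outside the terminal edges have at least $d-1$ even integer coordinates.
\end{enumerate}
Set $\gamma_x:=\pm\gamma^{k(x)}$, with signs alternating along edges, and with $\gamma_x=1$ at the leaves, which all have the same parity in $\Z^d$.

\subsubsection*{The framework}
Fix a small $\kappa>0$ and an injection $t$ from $\{\pm e_1,\dots,\pm e_d\}$ into $(0,\frac\kappa{10})$. For an edge $xy$ with $k(y)\ge k(x)$, set $h_x:=\kappa$ and $h_y:=\kappa\gamma^{k(y)-k(x)}$, so that
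\begin{equation}\label{eq:gain}
h_y\gamma_x+h_x\gamma_y=0.
\end{equation}
To this edge we attach four \emph{joints},
\[x^\pm:=x+\big(t(y-x)\pm\tfrac12h_x\big)e,\qquad y^\pm:=y+\big(t(x-y)\pm\tfrac12h_y\big)e.\]
Joints of different edges are distinct. The framework has three kinds of \emph{bars}:
\begin{enumerate}[\quad$\bullet$]
\item for each edge $xy$, the four \emph{links} joining $x^+$ or $x^-$ to $y^+$ or $y^-$;
\item for each vertex $x$, the two \emph{rods} $R_x^\pm$, where $R_x^\pm$ is the convex hull of the joints $x^\pm$ of all edges at $x$ (a single point if $x$ is a leaf);
\item for each leaf $x$, the \emph{tie} from $x^+$ to $(x+4e)^-$.
\end{enumerate}

For small $\kappa$, bars meet away from joints in only two ways. First, the two diagonal links of an edge cross, far from its ends. Second, the links of an edge at $x$ lie in a half-plane bounded by $x+\R e$, and they may cross near $x$ the links of another edge in the same half-plane. This concerns only the pairs of directions $(e_1,-e_2)$ and $(-e_1,e_2)$. Ties cross nothing, by (T3). Every crossing thus involves exactly two non-parallel links, and we add a joint there. Up to translation, there are finitely many local configurations.

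Given velocities $V_z$ at the joints, define the \emph{stretch} $\langle z,z'\rangle:=(V_{z'}-V_z)\cdot(z'-z)$. Expanding gives, for each edge,
\begin{multline}\label{eq:link}
\langle x^+,y^-\rangle+\langle x^-,y^+\rangle-\langle x^+,y^+\rangle-\langle x^-,y^-\rangle\\
=h_y(V_{x^+}-V_{x^-})\cdot e+h_x(V_{y^+}-V_{y^-})\cdot e.
\end{multline}

\subsubsection*{The particles}
Fix $r_1\ll r_0\ll\kappa$. Put a ball of radius $r_0$ at each joint. Fill each remaining piece of bar with a straight chain of equal tangent balls of radius in $[r_1,2r_1]$, tangent to the joint balls at both ends. Call tangent balls \emph{adjacent}. For suitable $r_0,r_1$, the volume fraction is at most $\frac12$, and non-adjacent balls are at a distance bounded below.

Assign each ball to a vertex associated with a bar on which it lies, and give it the level of that vertex. Finally, reduce the radius of each ball of level $k$ by $\varrho_k$, where $a(\varrho_k)=A\beta^k$. These are the particles $I_n$; we write $k_n$ for their levels.

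Let $Y_n$ consist of the points of $\partial I_n$ facing adjacent balls. For large $A$, Assumptions (H$^\circ_\delta$) and (H$'_\delta$) hold with $\delta$ independent of $A$. We take $\delta$ so small that non-adjacent balls, and distinct former tangency points, are $4\delta$ apart. Every gap $\rho$ between $I_n$ and an adjacent ball satisfies $a(\rho)\simeq A\beta^{k_n}$. By (T2) and~\eqref{eq:param},
\[\sum_n\E[a(\rho_n)^p\one_{0\in I_n}]\lesssim A^p\sum_k2^{k(1-d)}\beta^{kp}<\infty,\]
which is (M$_p$).

\subsection{Flexibility and rigidity}

\begin{lem}\label{lem:flex}
Let $u$ be smooth and divergence-free, with $\sum_{j=1}^3\|\nabla^ju\|_{L^\infty}\le K$. Let $\Nc$ be a set of indices. Let numbers $\theta_x\in[-K,K]$ be given at the vertices of $T$, with $\theta_x=\theta_y$ for every edge $xy$ within distance $20$ of $\bigcup_{n\in\Nc}I_n$. Then there are divergence-free $v_n\in H^1_0(I_n+B_\delta)^d$ such that $u+\sum_{n\in\Nc}v_n$ is rigid on $I_n$ for all $n\in\Nc$, and
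\[\int|\nabla v_n|^2\lesssim K^2\gamma^{2k_n}\log(A\beta^{k_n})+Am_n^2.\]
Here $m_n:=(u(x+4e)-u(x))\cdot e-\frac12(\theta_x+\theta_{x+4e})$ if $I_n$ is centered on the tie from $x^+$ to $(x+4e)^-$, and $m_n:=0$ otherwise.
\end{lem}

\begin{proof}
Give all joints of $R_x^\pm$ the velocity $u(x)\pm\frac14\gamma_x\theta_xe$. As $|e|^2=2$, the right-hand side of~\eqref{eq:link} vanishes when $\theta_x=\theta_y$, by~\eqref{eq:gain}. For such an edge, add to the velocities of its four joints multiples of the component of $y-x$ orthogonal to $e$, so as to cancel the stretch of three links. The fourth stretch then vanishes by~\eqref{eq:link}. Components along $e$ are unchanged, so rods remain unstretched. At a crossing, choose a velocity whose components along the two links agree with those at their ends. Interpolate linearly between consecutive joints.

This defines a velocity $V_n$ for each relevant ball, with $|V_n-u|\lesssim K\gamma^{k_n}$ near $I_n$. For adjacent balls, $(V_n-V_{n'})\cdot\nu$ vanishes along links and rods, and it is $O(|m_n|)$ along ties.

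Consider each former tangency point $z$ of some ball $I_n$ with $n\in\Nc$, choosing one such $n$. Add to $u$ a divergence-free field supported in $B_{\delta/2}(z)$, equal to $V_n-u$ on $B_{\delta/4}(z)$, and of $C^2$ norm $O(K\gamma^{k_n})$. It is obtained by cutting off a potential. The resulting field $\tilde u$ satisfies, for $n\in\Nc$ and $y\in Y_n$,
\[\|\tilde u-V_n\|_{C_b^2(I_n+B_r)}\lesssim K\gamma^{k_n},\qquad|(\tilde u(y)-V_n)\cdot\nu(y)|\lesssim|m_n|.\]
Now subtract $\sum_{n\in\Nc}P_n(\tilde u-V_n)$ and apply Lemma~\ref{lem:ext}(ii).
\end{proof}

By (T2) and $\gamma^2<2^{d-1}$, the first term in this estimate has mean density bounded by a multiple of
\begin{equation}\label{eq:leak}
K^2\sum_k2^{k(1-d)}\gamma^{2k}\log(A\beta^k)\lesssim K^2\log A.
\end{equation}
Taking $u=Ex$, $\theta_x=0$, and all particles, we obtain a stationary competitor $\sum_nv_n$ in~\eqref{eq:B}. Thus \emph{$\Bb$ is finite}.

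\begin{lem}\label{lem:rig}
Let $Q$ be a dyadic cube. Let $v\in H^1(Q+B_{20})^d$ be divergence-free and rigid on the particles. For a leaf $x$, set $W_x:=v(x^-)\cdot e$. There is $\bar\theta\in\R$ such that
\[\sum_{\text{leaves }x\in Q}|W_{x+4e}-W_x-\bar\theta|^2\lesssim A^{-1}\int_{Q+B_{20}}|\nabla v|^2.\]
\end{lem}

\begin{proof}
Give each joint the velocity of $v$ at that point, and set $G_x:=\|\nabla v\|_{L^2(B_{20}(x))}$. A bar carries boundedly many balls. By Lemma~\ref{lem:low}, the stretch between any two joints of a bar associated with $x$ is therefore $O((A\beta^{k(x)})^{-1/2}G_x)$.

For each vertex $x\in Q$, choose one incident edge and set $\theta_x:=\gamma_x^{-1}(v(x^+)-v(x^-))\cdot e$. The bound for rods and links, together with~\eqref{eq:gain} and~\eqref{eq:link}, gives for each edge $xy$ in $Q$,
\[|\theta_x-\theta_y|^2\lesssim A^{-1}(\gamma^2\beta)^{-k(x)}G_x^2.\]
For a leaf $x$, let $Q_k(x)\subset Q$ be the cube of level $k$ containing it, let $c_k(x)$ be its center, and let $c_{-1}(x):=x$. The path from $c_{k-1}(x)$ to $c_k(x)$ has $O(2^k)$ edges, so
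\[|\theta_{c_k(x)}-\theta_{c_{k-1}(x)}|^2\lesssim A^{-1}2^k(\gamma^2\beta)^{-k}\int_{Q_k(x)+B_{20}}|\nabla v|^2.\]
A cube of level $k$ contains $2^{kd}$ leaves. By the triangle inequality in $\ell^2$,
\[\Big(\sum_{\text{leaves }x\in Q}|\theta_x-\theta_{c_Q}|^2\Big)^{\frac12}\lesssim A^{-\frac12}\sum_{k\ge0}\Big(\frac{2^{d+1}}{\gamma^2\beta}\Big)^{\frac k2}\|\nabla v\|_{L^2(Q+B_{20})},\]
and the series converges by~\eqref{eq:param}. Finally, the bound for ties reads $|W_{x+4e}-W_x-\theta_x|\lesssim A^{-1/2}G_x$. Take $\bar\theta:=\theta_{c_Q}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:counter}}
Define $\theta^*(x):=(\sgn x_1+\sgn x_2)\sgn x_3$ off the coordinate hyperplanes, and $\theta^*:=0$ on them. Fix $g\in C^\infty_c(B_{1/(4d)})$ with $\int g=0$ and $\int g\theta^*=1$, and set
\[f:=-(e\cdot\nabla g)\,e.\]
By~\eqref{eq:ueps} and Rellich's theorem,
\begin{equation}\label{eq:J}
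J_\e:=\int_U|\nabla u_\e|^2=(1-\lambda)\int_Uf\cdot u_\e+o(1).
\end{equation}
It thus suffices to show that $J_\e$ has no limit. Almost surely, every finite word occurs infinitely often in $(\sigma_j)_j$. Hence the relative position of the origin in $Q_k$ accumulates both at the center and at a corner.

\step1 Connected scales: $\liminf_{\e\downarrow0}J_\e\lesssim A^{-1}$.\\
Take a subsequence along which the origin approaches the center, and let $\e=2^{-k-2}/d$. Then $\e Q_k$ tends to $(-\frac1{2d},\frac1{2d})^d$, which contains the support of $g$ and is compactly contained in $U$. Apply Lemma~\ref{lem:rig} to $v=\e^{-1}u_\e(\e\cdot)$ in $Q_k$.

By Poincar\'e's inequality, both $W_x$ and $W_{x+4e}$ are within $O(\|\nabla v\|_{L^2(B_{20}(x))})$ of the mean of $v\cdot e$ on $x+[0,4)^d$. It follows that $\bar\theta=O(1)$. After a summation by parts, it also follows that
\[(4\e)^d\sum_{\text{leaves }x}g(\e x)(W_{x+4e}-W_x)=4\int_Uf\cdot u_\e+o(1).\]
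Since $\int g=0$, subtracting $\bar\theta$ from the differences changes the left-hand side by $o(1)$. Lemma~\ref{lem:rig} and~\eqref{eq:J} then give $J_\e\lesssim A^{-1/2}J_\e^{1/2}+o(1)$, as claimed.

\step2 Disconnected scales: for every small $\eta>0$ there is $C_\eta$, independent of $A$, such that
\begin{equation}\label{eq:split}
\limsup_{\e\downarrow0}J_\e\gtrsim(C_\eta\log A+\eta A)^{-1}.
\end{equation}
The function $\theta^*$ is odd under the reflections across $e^\perp$ and $e_3^\perp$. Choose $\theta^\eta\in C^\infty_c(B)$ with the same symmetries and with $\|\theta^\eta-\theta^*\|^2_{L^2(B)}\le\eta$. By these symmetries,
\[\Phi(x):=\int_{-\infty}^0\int_{-\infty}^0\theta^\eta(x+te+t'e_3)\,dt\,dt'\]
belongs to $C^\infty_c(B)$. The field $w:=\frac18\big((\partial_3\Phi)e-(e\cdot\nabla\Phi)e_3\big)$ is divergence-free and satisfies $4e\cdot\nabla(w\cdot e)=\theta^\eta$. In particular, $\int f\cdot w=\frac14\int g\theta^\eta\ge\frac18$ for small $\eta$.

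Take a subsequence along which a corner $z_k$ of $Q_k$ satisfies $2^{-k}z_k\to0$. Let $\e=2^{-k}$ and $\theta_x:=\theta^*(x-z_k)$. By (T1), the tree leaves each of the $2^d$ cubes of level $k$ around $z_k$ only at the center of a face, at distance at least $2/\e$ from $z_k$. Hence, for large $k$, we have $\theta_x=\theta_y$ on all edges within distance $20$ of $\frac1\e U$.

Apply Lemma~\ref{lem:flex} with $u=\e^{-1}w(\e\cdot)$ and $\Nc=\Nc_\e(U)$, and set
\[w_\e:=w+\e\sum_{n\in\Nc_\e(U)}v_n(\tfrac\cdot\e)\in\Vc_\e.\]
On the tie starting at $x^+$, we have $m_n=\theta^\eta(\e x)-\frac12(\theta_x+\theta_{x+4e})+O_\eta(\e)$. Thus $\limsup\e^d\sum_nm_n^2\lesssim\eta$. With~\eqref{eq:leak} and the ergodic theorem, this gives
\[\limsup\int_U|\nabla w_\e|^2\lesssim C_\eta\log A+\eta A.\]
Poincar\'e's inequality for each $v_n$ shows that $w_\e\to w$ in $L^2$. Testing~\eqref{eq:ueps} with $w_\e$ and using $\lambda\le\frac12$, we get $\frac1{16}-o(1)\le J_\e^{1/2}\|\nabla w_\e\|_{L^2}$. This proves~\eqref{eq:split}.

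\step3 Conclusion.\\
Step~1 bounds $A\liminf J_\e$ by a constant. By~\eqref{eq:split}, $A\limsup J_\e$ exceeds this constant if we choose first $\eta$ small and then $A$ large.\qed

\subsection{Proof of Proposition~\ref{prop:inf}}
Let $(\varrho_j)_{j\in\Z^{d-1}}$ be independent with law $\mu$, and let $\xi$ be an independent uniform point of $[0,1)\times[0,2)^{d-1}$. For $i\in\Z$ and $j\in\Z^{d-1}$, put a ball of radius $\frac12(1-\varrho_j)$ at $\xi+(i,2j)$. This ensemble satisfies the assumptions, and $\rho_n=\varrho_j$ along the $j$th row.

Suppose that $\psi$ is a competitor in~\eqref{eq:B}. Let $V_i$ be the value of $\psi+Ex$ at $\xi+ie_1$, which is also its mean on $B_{1/4}(\xi+ie_1)$. As $\nabla\psi$ is a limit in $L^2(\Omega)$ of gradients of stationary fields, $\frac1L(V_L-V_0)\cdot e_1\to E_{11}$ in probability as $L\uparrow\infty$. Lemma~\ref{lem:low} and Jensen's inequality give
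\[\E\Big[a(\varrho_0)\big|\tfrac1L(V_L-V_0)\cdot e_1\big|^2\Big]\lesssim\E[|\nabla\psi+E|^2].\]
By Fatou's lemma, $E_{11}^2\int a\,d\mu<\infty$, which forces $E_{11}=0$.\qed

\begin{thebibliography}{99}

\bibitem{BS}
P.~Bella and M.~Sch\"affner.
Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations.
{\em Comm. Pure Appl. Math.}, 74(3):453--477, 2021.

\bibitem{BBP}
L.~Berlyand, L.~Borcea, and A.~Panchenko.
Network approximation for effective viscosity of concentrated suspensions with complex geometry.
{\em SIAM J. Math. Anal.}, 36(5):1580--1628, 2005.

\bibitem{Bony}
J.-M. Bony.
Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires.
{\em Ann. Sci. \'Ecole Norm. Sup.}, 14(2):209--246, 1981.

\bibitem{BCD}
M.~Briane and J.~Casado-D\'iaz.
A new div-curl result. Applications to the homogenization of elliptic systems and to the weak continuity of the Jacobian.
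{\em J. Differential Equations}, 260(7):5678--5725, 2016.

\bibitem{CES}
M.~Camar-Eddine and P.~Seppecher.
Determination of the closure of the set of elasticity functionals.
{\em Arch. Ration. Mech. Anal.}, 170(3):211--245, 2003.

\bibitem{D}
M.~Duerinckx.
Effective viscosity of random suspensions without uniform separation.
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 39(5):1009--1052, 2022. arXiv:2008.13188.

\bibitem{DG19}
M.~Duerinckx and A.~Gloria.
Corrector equations in fluid mechanics: Effective viscosity of colloidal suspensions.
{\em Arch. Ration. Mech. Anal.}, 239:1025--1060, 2021.

\bibitem{DG21}
M.~Duerinckx and A.~Gloria.
Continuum percolation in stochastic homogenization and the effective viscosity problem.
arXiv:2108.09654.

\bibitem{DGrev}
M.~Duerinckx and A.~Gloria.
Effective viscosity of semi-dilute suspensions.
{\em S\'eminaire Laurent Schwartz, EDP et applications}, Exp.~III, 2021--2022. arXiv:2301.00165.

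\bibitem{Galdi}
G.~P. Galdi.
{\em An introduction to the mathematical theory of the Navier--Stokes equations. Steady-state problems}.
Springer, New York, second edition, 2011.

\bibitem{GVGL}
D.~G\'erard-Varet and A.~Girodroux-Lavigne.
Homogenization of stiff inclusions through network approximation.
arXiv:2106.06299.

\bibitem{GVH}
D.~G\'erard-Varet and M.~Hillairet.
Computation of the drag force on a sphere close to a wall: the roughness issue.
{\em ESAIM Math. Model. Numer. Anal.}, 46(5):1201--1224, 2012.

\bibitem{JKO}
V.~V. Jikov, S.~M. Kozlov, and O.~A. Ole\u{\i}nik.
{\em Homogenization of differential operators and integral functionals}.
Springer, Berlin, 1994.

\bibitem{RS}
M.~Ruf and M.~Sch\"affner.
New homogenization results for convex integral functionals and their Euler--Lagrange equations.
arXiv:2303.15337.

\end{thebibliography}

\end{document}
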